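# Gluing microsolutions by subtracting a Taylor series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischler and Rivoal proved that microsolutions at the finite singularities of a differential operator $D$, regular at infinity, glue to a function $f$ on the cut plane such that $Df$ is a polynomial. Their proof is a dimension count based on Kashiwara's index theorem. We give a direct proof. A microsolution has "Taylor coefficients" in all large degrees, and subtracting the corresponding series produces the global function. Existence then follows from Cauchy's formula and one integration by parts. A separate section removes the hypothesis at infinity from the existence statement.

## 1. The theorem

Write $\partial=d/dz$ and let
$$D=\sum_{j=0}^{\mu}p_j(z)\,\partial^j,\qquad p_j\in\mathbb C[z],\quad p_\mu\neq0,\qquad \delta=\deg p_\mu,\quad d=\delta-\mu .$$
Let $\Sigma$ be the set of zeros of $p_\mu$. These singularities may be apparent, regular or irregular. The point $\infty$ is *regular* (ordinary or regular singular) when Fuchs' condition holds:
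$$\deg p_j\le d+j\qquad(0\le j\le\mu).\tag{1}$$
In that case $Dz^k=R(k)z^{k+d}+(\text{terms of lower degree})$, where $R$ is a nonzero polynomial. Let $M$ be the least integer $\ge\max(0,-d)$ such that $R(k)\ne0$ for all integers $k\ge M$. We put $\deg 0=-\infty$.

Fix $\theta\in\mathbb R$ with $\arg(\rho-\rho')\not\equiv-\theta \pmod \pi$ for distinct $\rho,\rho'\in\Sigma$. Equivalently, the cuts $L_\rho=\rho-e^{-i\theta}[0,\infty)$ are pairwise disjoint. Put $\Omega=\mathbb C\setminus\bigcup_{\rho\in\Sigma}L_\rho$.

Let $\mathcal O_\rho$ be the space of holomorphic germs at $\rho$. Let $\widehat{\mathcal O}_\rho$ be the space of germs of functions holomorphic on a slit disc $\{|z-\rho|<\varepsilon\}\setminus L_\rho$. A *microsolution* at $\rho$ is an element of
$$\mathcal S_\rho=\{\varphi\in\widehat{\mathcal O}_\rho: D\varphi\in\mathcal O_\rho\}/\mathcal O_\rho .$$

**Theorem** (Fischler–Rivoal [FR, Theorems 1 and 4]). *Assume that $\infty$ is regular. For each $\rho\in\Sigma$, let $f_\rho\in\widehat{\mathcal O}_\rho$ satisfy $Df_\rho\in\mathcal O_\rho$. Then:*

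*(a) There is a function $f$, holomorphic on $\Omega$, such that $Df$ is a polynomial and $f-f_\rho\in\mathcal O_\rho$ for every $\rho\in\Sigma$.*

*(b) Any two such functions differ by a polynomial.*

*(c) One can choose $f$ with $\deg Df<M+d$.*

This statement corrects two slips in the arXiv version of [FR].

- The hypothesis $Df_\rho\in\mathcal O_\rho$ is not printed in their Theorem 1. It is part of their equivalent Theorem 4, and (a) forces it.
- Their formula for $M$ uses the nonnegative integer roots $e$ of $R$, where their proof needs $e+1$. Whenever this changes the bound, the printed bound is false (Remark 2 below).

### Previous work

The simplest proof I know is that of [FR, §3.2]. It studies the restriction map
$$\kappa:\ \mathcal S_\infty=\{f\text{ holomorphic on }\Omega: Df\in\mathbb C[z]\}/\mathbb C[z]\ \longrightarrow\ \bigoplus_{\rho\in\Sigma}\mathcal S_\rho$$
and has four parts.

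1. The map $\kappa$ is injective, by polynomial growth at infinity and Liouville's theorem.
2. The index of $D$ on $\mathbb C[z]$ is computed, following Malgrange [M] and Bertrand.
3. A computation with quotient spaces then gives $\dim\mathcal S_\infty=\delta$.
4. Kashiwara's index theorem, which is quoted, gives $\dim\mathcal S_\rho=\operatorname{ord}_\rho p_\mu$.

Surjectivity follows because the dimensions agree. For Fuchsian operators, [FR, §3.3] afterwards expresses $\kappa^{-1}$ through two Laplace transforms. The authors also refer to Pham [P, §1.4] for an analogous result; I have not been able to consult that article.

### What is new

The proof below keeps part 1 and dispenses with parts 2, 3 and 4. It treats one singularity at a time and writes down the answer, formula (6). It uses no index theorem, dimension count, Cousin problem or Laplace transform. It needs no information on the form or growth of solutions at the finite singularities, so irregular ones cost nothing extra.

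The tools are classical. Cauchy integrals are the standard way to build a function with a given jump; see Sauzin [S] for their use in Écalle's theory of singularities. Kisunko [K] showed that the Cauchy integral of a solution of $Dy=0$ over a bounded path satisfies the equation with a rational right-hand side. Batenkov and Binyamini [BB, §5] reproved this using the recurrence for moments.

The point added here is that, for a microsolution, the boundary terms from a small circle and from the cut cancel exactly. The resulting moments therefore obey the rules for Taylor coefficients, and this alone proves the gluing theorem.

Sections 2 and 3 contain the whole proof. Section 4 contains remarks. Section 5 shows that (a) holds without the hypothesis at infinity, which the authors of [FR] say they did not try to remove. The arithmetic applications in [FR] are not reproved here.

## 2. Two textbook facts

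We use two facts about linear differential equations. Both are already needed for part 1 of the original proof.

**Continuation.** Let $h$ be holomorphic on a domain $U$ that avoids $\Sigma$. A local solution of $Dy=h$ continues along every path in $U$. If $U$ is simply connected, the continuation is single-valued.

**Growth.** Assume (1), and let $Dy$ be a polynomial. Then $y$ and each of its derivatives grow at most polynomially as $z\to\infty$ along any ray $\arg z=\alpha$. If $y$ is entire, it is a polynomial.

Here is the usual proof of the second fact. If $\mu=0$, then $y$ is rational. Otherwise put
$$Y=(y,\ zy',\ \dots,\ z^{\mu-1}y^{(\mu-1)},\ z^m)$$
with $m$ a large integer. By (1), $zY'=A(z)Y$ for a rational matrix $A$ that is bounded near $\infty$. Say $\|A(z)\|\le c$ for $|z|\ge T$. Gronwall's inequality gives
$$|Y(te^{i\alpha})|\le |Y(Te^{i\alpha})|\,(t/T)^c\qquad(t\ge T).$$
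Differentiating the system bounds the higher derivatives. If $y$ is entire, the bound is uniform in $\alpha$, and Liouville's theorem applies.

## 3. Proof of the theorem

### Existence

It suffices to find, for each $\rho$, a function $F_\rho$ holomorphic on $\mathbb C\setminus L_\rho$ with $DF_\rho\in\mathbb C[z]$ and $F_\rho-f_\rho\in\mathcal O_\rho$. Such a function is holomorphic at the other points of $\Sigma$, so $f=\sum_\rho F_\rho$ satisfies (a).

Affine changes of variable preserve (1), so assume $\rho=0$ and $L_\rho=[0,\infty)$. Write $\varphi=f_\rho$, defined for $0<\arg z<2\pi$. Choose a small disc $\Delta=\{|z|<\varepsilon\}$ on which $D\varphi$ is holomorphic and which contains no other point of $\Sigma$. Then $\varphi$ continues to the universal cover of $\Delta\setminus\{0\}$.

Call a holomorphic function $\psi$ on this cover *tame* if its jump
$$v_\psi(t)=\psi(te^{2\pi i})-\psi(t)\qquad(0<t<\varepsilon)$$
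continues analytically along $(0,\infty)$, and it and each of its derivatives grow at most polynomially at $+\infty$. Tame functions form a vector space stable under $z$ and $\partial$. Functions holomorphic on $\Delta$ are tame, with jump zero. The function $\varphi$ is tame by §2, because $Dv_\varphi=v_{D\varphi}=0$.

**Step 1: Taylor coefficients of tame functions.** For $0<r<\varepsilon$ and a rational function $K$, put
$$\langle\psi,K\rangle_r=\frac1{2\pi i}\left(\int_{|t|=r}\psi(t)K(t)\,dt+\int_r^\infty v_\psi(t)K(t)\,dt\right)\tag{2}$$
whenever the integrals converge absolutely. On the circle, $\arg t$ runs from $0$ to $2\pi$.

For $r<s<\varepsilon$, let $W$ be the slit annulus $\{r<|t|<s,\ 0<\arg t<2\pi\}$. Its two straight sides contribute $-\int_r^s v_\psi K\,dt$ to the boundary integral of $\psi K$. Hence
$$\langle\psi,K\rangle_s-\langle\psi,K\rangle_r=\frac1{2\pi i}\int_{\partial W}\psi(t)K(t)\,dt.\tag{3}$$

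For all large integers $k$ we may define
$$c_k(\psi)=\langle\psi,t^{-k-1}\rangle_r .$$
By (3) and Cauchy's theorem, this does not depend on $r$. If $\psi$ is holomorphic on $\Delta$, then $c_k(\psi)$ is defined for all $k\geq0$ and is its $k$-th Taylor coefficient. For every tame $\psi$, the familiar rules
$$c_k(z\psi)=c_{k-1}(\psi),\qquad c_k(\psi')=(k+1)\,c_{k+1}(\psi)\tag{4}$$
hold for large $k$. The first is immediate. The second is integration by parts: the circle gives the boundary term $v_\psi(r)r^{-k-1}$, and the ray gives its negative.

**Step 2: subtract the Taylor series.** Choose an integer $n\ge0$ with $v_\varphi(t)=O(t^{n-1})$ as $t\to+\infty$, and put
$$K_z(t)=\frac{(z/t)^n}{t-z}.$$
For $|z|<|t|$ we have $K_z(t)=\sum_{k\ge n}z^kt^{-k-1}$. We integrate this termwise in (2); on the ray, the sum of the absolute values of the integrands is $O(t^{-2})$. This gives
$$u(z):=\sum_{k\ge n}c_k(\varphi)z^k=\langle\varphi,K_z\rangle_s\qquad(|z|<s<\varepsilon).\tag{5}$$
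In particular, $u$ is holomorphic on $\Delta$. Define
$$F=\varphi-u.$$

Then $c_k(F)=0$ for all $k\ge n$. By (4), $c_k(DF)=0$ for all large $k$. But $DF=D\varphi-Du$ is holomorphic on $\Delta$, so these numbers are its Taylor coefficients. Therefore $DF$ is a polynomial.

**Step 3: $F$ has no singularity off the cut.** Let $z\in W$. The only pole of $\varphi K_z$ in $W$ is at $t=z$, with residue $\varphi(z)$. So (3) and (5) give $u(z)-\langle\varphi,K_z\rangle_r=\varphi(z)$, that is,
$$\boxed{\,F(z)=\frac{z^n}{2\pi i}\left(\int_{|t|=r}\frac{\varphi(t)\,dt}{t^n(z-t)}+\int_r^\infty\frac{v_\varphi(t)\,dt}{t^n(z-t)}\right).}\tag{6}$$
The right side is holomorphic on $\{|z|>r\}\setminus[0,\infty)$, since the last integrand is $O(t^{-2})$ locally uniformly in $z$. Thus $F$ extends holomorphically from the slit disc to $\mathbb C\setminus[0,\infty)$. By the identity theorem, $DF$ is the same polynomial there. Finally, $F-\varphi=-u\in\mathcal O_0$. This proves (a).

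### Uniqueness

This is the argument of [FR]. Let $g$ be the difference of two functions as in (a). Then $Dg$ is a polynomial, and $g$ extends holomorphically to a disc about each $\rho$. This extension continues along a thin half-strip around $L_\rho\setminus\{\rho\}$. The continuation agrees with $g$ on both sides of the cut, because it does so near $\rho$. Hence $g$ is entire, and by §2 it is a polynomial. This proves (b).

### The degree bound

If $\deg Df=k+d$ with $k\ge M$, then $R(k)\ne0$. Subtracting a suitable multiple of $z^k$ from $f$ therefore lowers $\deg Df$, and it preserves (a). Repeating this proves (c). ∎

## 4. Remarks

**1. An example.** Let $a\notin\mathbb R$ and $Dy=z\big((z-a)y\big)'$, so that $\Sigma=\{0,a\}$. Take $\varphi=\log z/(z-a)$ with $0<\arg z<2\pi$. Then $D\varphi=1$, but $\varphi$ has an unwanted pole at $a$. We may take $n=0$, and the residue theorem gives $c_k(\varphi)=-a^{-k-1}\log a$. Hence
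$$F(z)=\frac{\log z-\log a}{z-a},$$
and the pole has disappeared.

**2. The value of $M$.** The definition in [FR] differs from ours exactly when $R$ has an integer root $\ge\max(0,-d)$. Let $e$ be the largest such root, so that our $M$ is $e+1$ and theirs is $e$.

For a polynomial $q$, the degree of $Dq$ exceeds $e+d$ if $\deg q>e$, and is less than $e+d$ otherwise. Take a solution of $Df=z^{e+d}$ on $\Omega$, and let the $f_\rho$ be its germs. Then $\deg D(f+q)\ge e+d$ for every polynomial $q$. By (b), no gluing of these germs satisfies the bound with $M=e$. The smallest example is $D=z\partial$ and $f=\log z$.

**3. The dimension formula is now a consequence.** Since $\Omega$ is simply connected, the holomorphic functions on $\Omega$ with $\deg Df<M+d$ form a space of dimension $(M+d)+\mu=M+\delta$. This space maps onto $\mathcal S_\infty$, by the proof of (c). The polynomials in it are exactly those of degree less than $M$. As (a) and (b) say that $\kappa$ is bijective, we obtain
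$$\sum_{\rho\in\Sigma}\dim\mathcal S_\rho=\dim\mathcal S_\infty=\delta .$$
These are the two dimension computations on which the original proof rests.

## 5. Removing the hypothesis at infinity

This section is not needed for the Theorem. Without (1), uniqueness can fail: for $D=z(\partial-1)$, one may add $e^z$ to $f$. Existence survives.

**Proposition.** *Assertion (a) holds for every nonzero $D\in\mathbb C[z,\partial]$.*

We truncate the ray and remove the error by a Neumann series. The latter is the classical device of Harris, Sibuya and Weinberg [HSW].

*Proof.* As in §3, reduce to one singularity $\rho=0$ with cut $[0,\infty)$. Make $p_\mu$ monic. For a power series $g=\sum_j g_jz^j$, put $\|g\|=\sum_j|g_j|b^j$, where $b>\varepsilon$ is so large that
$$\Sigma\subset\{|z|<b\}\qquad\text{and}\qquad\|p_\mu-z^\delta\|<b^\delta .$$

Repeat Steps 1–3 with $n=0$ and with the ray integral stopped at $B=2b$. No growth condition is now needed. We obtain $F$ holomorphic on $\mathbb C\setminus[0,\infty)$, with $F-\varphi\in\mathcal O_0$ and $c_k(F)=0$ for all $k\ge0$.

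The only change is that the second rule in (4) gains the term $v_\psi(B)B^{-k-1}/(2\pi i)$. Applying the rules repeatedly gives $c_k(DF)=O(k^\mu B^{-k})$. Hence $DF$ extends holomorphically to $|z|<B$, and $\|DF\|<\infty$.

As $k\to\infty$, the term of order $\mu$ in $D$ dominates, so
$$b^{-k-d}\,\big\|k^{-\mu}Dz^k-z^{k+d}\big\|\ \longrightarrow\ b^{-\delta}\,\|p_\mu-z^\delta\|<1 .$$
Choose $\lambda<1$ and an integer $m>\mu$ such that the left side is at most $\lambda$ for all $k\ge m$. On the Banach space of series of finite norm, define
$$Qg=\sum_{k\ge m}k^{-\mu}g_{k+d}\,z^k,\qquad Pg=\sum_{j<m+d}g_jz^j .$$
Then $\|(DQ+P)g-g\|\le\lambda\|g\|$, so $DQ+P$ is invertible. We can therefore write $DF=DQg+Pg$ for some $g$.

The function $Qg$ is holomorphic on $|z|<b$. So $F-Qg$ differs from $\varphi$ by a holomorphic germ. On the slit disc of radius $b$ it solves $Dy=Pg$, and $Pg$ is a polynomial.

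For $b'<b$ close to $b$, the domain $\{|z|>b'\}\setminus[0,\infty)$ is simply connected, avoids $\Sigma$, and meets the slit disc in a connected set. Thus $F-Qg$ continues to $\mathbb C\setminus[0,\infty)$. It is the required function $F_\rho$. ∎
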